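# Phase sound, pattern drift, and synchronization of collective domain oscillations in reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations for collective oscillations of domain patterns of small period in activator-inhibitor systems are derived with the motion of the domain lattice included. In one dimension the interfacial problem with $N$ domains is proved to converge, with error $O(1/N)$, to an amplitude equation coupled to the displacement of the pattern. The coupling is of order one, so the Newell-Whitehead equation previously obtained for this problem is not its limit. Phase modulations propagate as sound, and phase waves carry the pattern along. For an explicit set of initial conditions the oscillations are proved to synchronize, up to $O(1/N)$ and for all times, at a rate independent of $N$. In higher dimensions an asymptotic formula for the sound speed is obtained for any domain shape. It predicts that synchronously pulsating hexagonal patterns can be unstable arbitrarily close to a supercritical onset.

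## I. INTRODUCTION

Patterns of many periodically expanding and contracting domains occur in chemical reactors, in flames, and on catalytic surfaces (see Ref. [1] and references therein). They are commonly modeled by the equations

$$\alpha\theta_t=\epsilon^2\Delta\theta-q(\theta,\eta),\qquad \eta_t=\Delta\eta-Q(\theta,\eta) \tag{1}$$

for an activator $\theta$ with an N-shaped nullcline and an inhibitor $\eta$. For $\epsilon\ll1$ the domains have sharp walls, which begin to oscillate when $\alpha$ is small enough.

Koga and Kuramoto found these oscillations for a single domain [2]. Nishiura and Mimura, and Ikeda and Nishiura, analyzed the Hopf bifurcation for one and two walls [3,4]. Ohta and coworkers studied periodic patterns with a model nonlinearity [5]. McKay, Kolokolnikov, and Muir [6] and Xie and Kolokolnikov [7] showed by asymptotic methods that a fixed number of walls synchronize in a system much shorter than the diffusion length of the inhibitor.

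Extended systems were treated by Muratov [1], who used the period $\delta$ of the pattern as a small parameter. He obtained the Newell-Whitehead equation for the oscillation amplitude in one dimension and a complex Ginzburg-Landau equation in two, and concluded that synchronous oscillations are stable near a supercritical onset. He also wrote down an equation for the density of the domains, but estimated that the density is frozen on the relevant time scale.

Symmetry allows an oscillating mode to couple to the displacement of the underlying pattern. The general form of this coupling was given by Coullet and Iooss and by Daviaud *et al.* [8]. Echebarria and Riecke studied it for oscillating hexagons in convection [9], and Arai and Kawamura for individual breathers [10]. In a phenomenological theory of mobile oscillators, Banerjee and Basu showed that a phase-density coupling produces either waves or an instability [11].

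In this paper we show that for domain patterns this coupling enters at leading order, and we calculate it. In one dimension we prove that the resulting equations are the true limit and that the oscillations synchronize. To our knowledge, neither convergence nor synchronization has been proved before for an unbounded number of domains. The theorems concern the interfacial problem obtained in Ref. [1] for $\epsilon\to0$, which we take as our starting point.

The interfacial problem is stated in Sec. II. In Secs. III and IV we derive the universal equations and prove their validity. In Sec. V we study their dynamics, and in Sec. VI we prove synchronization for all times. Higher dimensions are treated in Sec. VII, by an asymptotic argument that is not a proof. Section VIII contains the conclusions.

## II. INTERFACIAL DYNAMICS PROBLEM

Let $I$ be the indicator function of the hot domains, $V$ the outward velocity of their walls, and $\mathcal K$ the curvature. Equations (8), (10), and (15) of Ref. [1] can be written as

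$$u_t=\Delta u-c(I)u-\delta^{-1}(I-\phi),\qquad \tau V=u-\delta^2\bar\epsilon\,\mathcal K. \tag{2}$$

Here $u=(\eta-\eta_s)/a_*\delta$, where $\eta_s$ is the inhibitor level at which a flat wall is at rest, and $\tau=\alpha Z_*/\epsilon B_*\delta$, $\bar\epsilon=\epsilon Z_*/B_*\delta^3$. The constants $a_*,B_*,Z_*$ are the $a,B,Z$ of Ref. [1]. Further, $0<\phi<1$ is the equilibrium volume fraction, and $c(I)=c_1+c'I$ with $c(0),c(1)>0$. The kinetics enters only through these constants.

In one dimension we take $N$ domains $(x_j^-,x_j^+)$ on a ring of length $\Lambda=N\delta$, so that

$$u_t=u_{xx}-c(I)u-\delta^{-1}(I-\phi),\qquad \tau\dot x_j^\pm=\pm u(x_j^\pm,t). \tag{3}$$

Neutral boundary conditions are included by reflection. We let $N\to\infty$ with $\Lambda,\tau,\phi,c_1,c'$ fixed. The initial $u$ is assumed to be Lipschitz. Since the source term is bounded, $u$ remains Lipschitz, and the usual contraction argument continues the solution until two walls meet (cf. Ref. [12]).

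We also label the walls by a single index $i$, with signs $\sigma_i=\pm1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_l$ for the $H^l$ norm. For sequences, $\|\xi\|^2=\delta\sum\xi_i^2$. The distance between two states is defined by

$$d^2=\|u-u'\|^2+\delta\sum_i\left(\frac{x_i-x_i'}{\delta}\right)^2 ,$$

so wall positions are measured in units of the period. Constants $C$ and $\gamma>0$ never depend on $N$.

## III. ONE-DIMENSIONAL STRATA OF SMALL PERIOD

We first construct an approximate solution. Let $J(y,r)$ be 1-periodic in $y$, equal to 1 for $|y|<r$ and to 0 for $r<|y|\le\frac12$. Let $\psi(y,r)$ be the periodic solution of $\psi_{yy}=J-2r$ with zero mean. It is piecewise polynomial, has Lipschitz first derivatives, and satisfies

$$\psi(\pm r,r)=h(r)=-\frac r6+r^2-\frac{4r^3}3,\qquad \psi_y(\pm r,r)=\pm r(1-2r). \tag{4}$$

Given smooth fields $\bar u$, $r$, $\bar U$, put

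$$y=x/\delta-\bar U,\qquad I^a=J(y,r),\qquad u^a=\bar u+\delta\psi(y,r). \tag{5}$$

The approximate walls $z_j^\pm$ are the roots of $y=j\pm r$. Suppose that $\bar u,r,\bar U,\bar U_t,\delta r_t$ and their $x$-derivatives are bounded uniformly in $\delta$, that $r$ stays away from $0$ and $\frac12$, and that

$$\begin{aligned}
\bar u_t&=\bar u_{xx}-c(2r)\bar u-\delta^{-1}(2r-\phi)+O(\delta),\\
\tau\delta r_t&=(1-\delta\bar U_x)\bar u+\delta h(r)+O(\delta^2),\\
\tau\bar U_t&=-\bar u r_x+O(\delta).
\end{aligned} \tag{6}$$

With $\bar U$ omitted, the first two equations are Eqs. (29) and (30) of Ref. [1].

Let us substitute Eq. (5) into Eq. (3). Differentiating $y=j\pm r$ in time gives

$$\tau\dot z_j^\pm(1-\delta\bar U_x\mp\delta r_x)=\tau\delta(\bar U_t\pm r_t).$$

By Eqs. (4) and (6), therefore,

$$\tau\dot z_i=\sigma_iu^a(z_i)+O(\delta^2). \tag{7}$$

Next, $(\delta\psi)_x=\psi_y+O(\delta)$ and $(\delta\psi)_t=\delta r_t\psi_r+O(\delta)$ pointwise. Up to terms that are $O(\delta)$ in $H^{-1}$, the residual of the field equation is thus

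$$\delta r_t\,\psi_r+(\bar U_x+c'\bar u)\,\psi_{yy}-r_x\psi_{yr}.$$

Each term has the form $b\Psi_y$, with $b$ bounded in $C^1$ and $\Psi(y,r)$ periodic, Lipschitz, and piecewise smooth. For the first term this follows because $\psi_r$ has zero mean. Since $b\Psi_y=(b\Psi/y_x)_x+O(\delta)$ and $1/y_x=O(\delta)$, the whole residual is $O(\delta)$ in $H^{-1}$.

To solve Eqs. (6), introduce

$$\Omega=\sqrt{2/\tau},\qquad \omega=\Omega/\delta,\qquad \vartheta=\omega t,\qquad Z=r-\frac\phi2-\frac{i\bar u}{\tau\Omega}.$$

Equations (6) become $Z_t=i\omega Z+\mathcal F+O(\delta)$ and $\bar U_t=\mathcal G+O(\delta)$, where

$$\mathcal F=\frac1\tau h\Big(\frac\phi2+{\rm Re}\,Z\Big)+\Omega\bar U_x\,{\rm Im}\,Z+i\,{\rm Im}\,Z_{xx}-i\,c(\phi+2\,{\rm Re}\,Z)\,{\rm Im}\,Z,$$

$$\mathcal G=\Omega\,{\rm Im}\,Z\;{\rm Re}\,Z_x .$$

At $Z=We^{i\vartheta}$, $\bar U=U$ these are finite sums $\sum\mathcal F_ne^{in\vartheta}$ and $\sum\mathcal G_ne^{in\vartheta}$. If $W_t=\mathcal F_1$ and $U_t=\mathcal G_0$, direct substitution shows that Eqs. (6) are satisfied by

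$$Z=We^{i\vartheta}+\sum_{n\ne1}\frac{\mathcal F_ne^{in\vartheta}}{i(n-1)\omega},\qquad \bar U=U+\sum_{n\ne0}\frac{\mathcal G_ne^{in\vartheta}}{in\omega}.$$

Evaluating $\mathcal F_1$ and $\mathcal G_0$, we arrive at the universal equations

$$\begin{aligned}
W_t&=\tfrac12W_{xx}+\frac{\mu-|W|^2}{2\tau}\,W+i\kappa mW,\\
U_t&=-\kappa\,{\rm Im}(W^*W_x),\qquad m=-U_x,
\end{aligned} \tag{8}$$

with

$$\mu=\phi(1-\phi)-\tfrac16-\tau c(\phi),\qquad \kappa=\Omega/2 .$$

The approximate solution lies within distance $O(\delta)$ of the *profile*

$$u=-\tau\Omega\,{\rm Im}(We^{i\vartheta}),\qquad \frac{x_j^\pm}\delta=j+U(j\delta,t)\pm\Big[\frac\phi2+{\rm Re}\big(W(j\delta,t)e^{i\vartheta}\big)\Big]. \tag{9}$$

The density of the domains is $(1+\delta m)/\delta$ to first order. Dropping $m$ gives the Newell-Whitehead equation, Eqs. (36) and (37) of Ref. [1]. The estimate of Ref. [1] that the density is frozen misses two factors of $1/\delta$. The oscillating part of the inhibitor, which drives the drift, exceeds its static variation by this factor. Moreover, the frequency is of order $1/\delta$, so a relative density change of order $\delta$ already matters.

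**Theorem 1.** *Let $(W,U)$ be a smooth $\Lambda$-periodic solution of Eqs. (8) on $[0,T]$ with $|W|<\frac12\min(\phi,1-\phi)$. Let $d(t)$ be the distance between a solution of Eq. (3) and the profile (9). There are $C,d_*>0$ such that, if $N$ is large and $d(0)\le d_*\delta^{1/2}$, no walls meet on $[0,T]$ and*

$$d(t)\le C\,[d(0)+\delta].$$

The amplitude need not be small, and the initial perturbation need not be smooth on the scale of the period.

## IV. VALIDITY OF THE UNIVERSAL EQUATIONS

We prove Theorem 1 by combining the residual bounds with an energy estimate, as is usual for amplitude equations [13]. Put

$$w=u-u^a,\qquad \xi_i=\sigma_i(x_i-z_i)/\delta,\qquad e=\max|\xi_i| .$$

Let $e\le e_0$, with $e_0$ so small that the intervals $\mathcal I_i$ between $z_i$ and $x_i$ are disjoint. The field error satisfies

$$w_t=w_{xx}-c(I)w-(\delta^{-1}+c'u^a)(I-I^a),$$

up to the residual. For any test function $\zeta$ we have $(I-I^a,\zeta)=\sum\sigma_i\int_{z_i}^{x_i}\zeta\,dx$. Replacing $\zeta$ on $\mathcal I_i$ by $\zeta(z_i)$, and using Eq. (7), we obtain

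$$\begin{aligned}
&(w_t,\zeta)+(w_x,\zeta_x)+(c(I^a)w,\zeta)+\sum_i[1+\delta c'\bar u(z_i)]\,\xi_i\,\zeta(z_i)=(f,\zeta),\\
&\tau\dot\xi_i=\delta^{-1}w(z_i)+p_i\xi_i+b_i ,
\end{aligned} \tag{10}$$

where $p_i=\sigma_iu^a_x(z_i)$ is bounded. The remainders obey

$$\|f\|_{-1}+\|b\|\le C\big[\delta+e^{1/2}(\|\xi\|+\|w\|_1)\big]. \tag{11}$$

To see this, note that on $\mathcal I_i$

$$|\zeta-\zeta(z_i)|\le(\delta|\xi_i|)^{1/2}\|\zeta_x\|_{L^2(\mathcal I_i)},$$

and likewise for $w$. Sum over $i$ by the Cauchy-Schwarz inequality. The other terms are bounded using $\|I-I^a\|\le Ce^{1/2}$, $|u^a_x|\le C$, and $|u^a_{xx}|\le C/\delta$.

Now consider the energy

$$H=\tfrac12\|w\|^2+\tfrac\tau2\|\xi\|^2 .$$

Take $\zeta=w$ in the first of Eqs. (10), multiply the second by $\delta\xi_i$, and sum. The large terms $\sum\xi_iw(z_i)$ cancel exactly, leaving

$$\dot H=-\|w_x\|^2-(cw,w)+\delta\sum_i\big[p_i\xi_i^2-c'\bar u\,\xi_iw(z_i)+b_i\xi_i\big]+(f,w). \tag{12}$$

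Since $\delta\sum w(z_i)^2\le C(\|w\|^2+\delta^2\|w_x\|^2)$, it follows that

$$\dot H+\tfrac12\|w_x\|^2\le C\big(H+\|f\|_{-1}^2+\|b\|^2\big). \tag{13}$$

For small $e_0$, Eq. (11) turns this into $\dot H+\frac14\|w_x\|^2\le C(H+\delta^2)$. Hence $H(t)\le C[d(0)^2+\delta^2]$ as long as $e\le e_0$. But then

$$e^2\le\|\xi\|^2/\delta\le C(d_*^2+\delta),$$

so $e$ never reaches $e_0$ if $d_*$ and $\delta$ are small. This proves Theorem 1.

## V. PHASE SOUND AND SYNCHRONIZATION

Let $\mu>0$ and $R=\sqrt\mu$. The solution $W=R$, $U=0$ describes synchronous oscillations. Linearizing Eqs. (8) with $W=R+A+iB$ gives

$$A_t=\tfrac12A_{xx}-\frac\mu\tau A,\qquad B_t=\tfrac12B_{xx}+\kappa Rm,\qquad m_t=\kappa RB_{xx}. \tag{14}$$

The growth rates of the phase and density modes with wave number $k$ therefore satisfy

$$\lambda^2+\tfrac12k^2\lambda+s^2k^2=0,\qquad s=\sqrt{\mu/2\tau}. \tag{15}$$

For $|k|<4s$ these are damped sound waves, with long-wave speed $s$ and damping rate $k^2/4$. The mechanism resembles second sound in a superfluid [14]. The Newell-Whitehead equation gives $\lambda=-k^2/2$ instead, and by Theorem 1 this discrepancy persists as $\delta\to0$.

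For large $k$ one root tends to $-\mu/\tau$, so the oscillations equalize the spacing of the domains at a rate of order one. Also, the phase wave $W=(\mu-\tau k^2)^{1/2}e^{ikx}$ carries the whole pattern with velocity $\delta U_t=-\delta\kappa k(\mu-\tau k^2)$.

Equations (8) have the Lyapunov functional

$$F=\int\Big[|W_x|^2+\frac{(\mu-|W|^2)^2}{2\tau}+m^2\Big]dx .$$

Indeed, the term $i\kappa mW$ contributes $-2\kappa\int m\,[{\rm Im}(W^*W_x)]_x\,dx=-2\int mm_t\,dx$ to $\dot F$. This cancels the derivative of the last term, so

$$\dot F=-\|D\|^2,\qquad D=W_{xx}+\frac{\mu-|W|^2}{\tau}W. \tag{16}$$

Let $F_0$ be the infimum of $F$ over all states in which $W$ has a zero. In such a state either $|W|\le R/2$ everywhere, or $|W|$ passes twice between $0$ and $R/2$. The integrand is at least $\Omega\,|W_x|\,\big|\mu-|W|^2\big|$, so

$$F_0\ge\min\Big(\frac{9\Lambda R^4}{32\tau},\ \frac{11}{12}\Omega R^3\Big).$$

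By a *translate* of a state we mean the result of shifting $\vartheta$ and $x$ by constants.

**Theorem 2.** *Let $\mu>0$. Let smooth initial data for Eqs. (8) have $F<F_0$, zero winding number of $W$, and $\max(|W|,R)<\frac12\min(\phi,1-\phi)$.*

*(a) The solution is global, and $(W,U)$ converges exponentially in every $H^l$ to constants $(Re^{i\Theta_\infty},U_\infty)$.*

*(b) There are $C,\gamma,d_*>0$ such that, if $N$ is large and $d(0)\le d_*\delta^{1/2}$, the walls in Eq. (3) never meet. At every $t\ge0$ the solution of Eq. (3) is within $C[\delta+d(0)e^{-\gamma t}]$ of a translate of the profile (9). In particular, it is within $C(\delta+e^{-\gamma t})$ of a translate of the synchronous profile.*

We prove part (a) here. The maximum principle for $|W|^2$ preserves the bound on $|W|$, and Eq. (16) bounds $\|W\|_1$ and $\|m\|$. The Gagliardo-Nirenberg inequalities give

$$\|mW\|_l\le C(\|m\|_l\|W\|_1+\|m\|\,\|W\|_{l+1}),\qquad \|W^*W_{xx}\|_l\le C\|W\|_1\|W\|_{l+2}.$$

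With these, the parabolic energy estimate bounds $\|W\|_{l+1}^2+\|m\|_l^2$ on every finite time interval, so the solution is global. Since $F<F_0$, the function $W$ never vanishes and its winding number stays zero.

Take $t_n\to\infty$. By Eq. (16), $D\to0$ in $L^2$ on the intervals $[t_n,t_n+1]$. On these intervals $W$ is bounded in $L^\infty H^1\cap L^2H^2$, and $W_t=D/2+i\kappa mW$ is bounded in $L^2L^2$. A subsequence of the shifted functions therefore converges uniformly and in $L^2H^1$.

For almost every time the limit satisfies $D=0$, has no zeros, and has zero winding number. The equation $D=0$ makes $|W|^2(\arg W)_x$ independent of $x$, so this quantity vanishes. The same equation at the maximum and the minimum of $|W|$ then gives $|W|=R$. The limit is thus $Re^{i\Theta(t)}$ with $\Theta$ continuous.

Next, $m_t=\kappa\,{\rm Im}(W^*D)\to0$ in $L^2L^2$. Integrate the equation for $W$ over $[t_n,t_n+t']$, with $t'$ so small that $\int_0^{t'}e^{i\Theta}dt\ne0$. This gives

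$$i\kappa\,m(t_n)\int_0^{t'}e^{i\Theta}dt=e^{i\Theta(t')}-e^{i\Theta(0)}+o(1)\quad\text{in }L^2 .$$

Hence $m(t_n)$ tends to a constant, which is zero because $m$ has zero mean. As $F$ is monotone, $F\to0$.

Finally, write $W=e^{i\Theta(t)}(R+A+iB)$ with $\int B\,dx=0$. For small $\nu>0$ the form

$$\sum_k(1+k^2)^l\big[(1+k^2)|A_k|^2+k^2|B_k|^2+|m_k|^2-\nu\,{\rm Re}(B_km_k^*)\big]$$

is equivalent to $\|A+iB\|_{l+1}^2+\|m\|_l^2$. Under Eqs. (14) its derivative is at most $-\gamma(\|A+iB\|_{l+2}^2+\|m\|_l^2)$. The remaining terms of the equations, including $\dot\Theta$, are at least quadratic. By the product estimates above they are bounded in $H^l$ by

$$C(\|A+iB\|_1+\|m\|)(\|A+iB\|_{l+2}+\|m\|_l).$$

The first factor tends to zero, so the form decays exponentially. So do $\dot\Theta$ and $U_t$, which proves part (a).

## VI. SYNCHRONIZATION FOR ALL TIMES

Part (b) does not follow from part (a) and Theorem 1, since Eqs. (8) say nothing about perturbations on the scale of one period. We now show that these decay as well.

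We call Eqs. (10) the *synchronous system* when their coefficients are

$$z_j^\pm=\delta(j\pm r),\quad r=\frac\phi2+R\cos\vartheta,\quad p_i=p=r(1-2r),\quad \bar u=-\tau\Omega R\sin\vartheta ,$$

with $I^a=J(x/\delta,r)$. Infinitesimal translations of the synchronous profile give the *neutral modes*

$$w=-\tau\Omega R\,\Theta'\cos\vartheta,\qquad \xi_j^\pm=-R\,\Theta'\sin\vartheta\pm U' ,$$

with constant $\Theta'$ and $U'$.

**Lemma.** *There are $C,\gamma>0$ with the following property. Fix $T>0$, and consider a solution of the synchronous system with $f=b=0$ and $H(t_0)=1$. At time $t_0+T$ it is the sum of a neutral mode with $|\Theta'|+|U'|\le C$ and a remainder of norm at most $Ce^{-\gamma T}+o(1)$. Here $o(1)\to0$ as $\delta\to0$, uniformly in $t_0$ and in the solution.*

The system commutes with the shift $x\to x+\delta$, $j\to j+1$. It therefore splits into $H$-orthogonal Bloch components with $-\pi/\delta<k\le\pi/\delta$. In the $k$th component, $w$ contains only the wave numbers $k+2\pi n/\delta$. We fix a large $K$ and treat $|k|>K$ and $|k|\le K$ separately.

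*Short waves.* For $|k|>K$ we have $\|w\|\le\|w_x\|/K$. We add cross terms to $H$, in the manner of hypocoercivity estimates [15]. Let $\mathcal E$ denote any quantity bounded by $C(K^{-1}+\delta)(\|w_x\|^2+\|\xi\|^2)$, with $C$ independent of $K$. Equation (12) gives

$$\dot H\le-\|w_x\|^2+p\|\xi\|^2+\mathcal E. \tag{17}$$

Write $\xi_j^\pm=\rho_j\pm v_j$, so that $\rho_j$ changes the size of a domain and $v_j$ shifts it. Then $\|\xi\|^2=2\|\rho\|^2+2\|v\|^2$. Let cell $j$ be the interval $|x-j\delta|<\delta/2$, and let $P$ be the piecewise constant function of cell averages of $w_x$.

Our first test function $g$ is continuous and piecewise linear. It vanishes at the cell ends, and its slope jumps by $\xi_i$ at $z_i$. In cell $j$ the slope is $2rv_j-\rho_j$ to the left of the domain, $-(1-2r)v_j$ inside it, and $2rv_j+\rho_j$ to its right. Hence

$$-\sum\xi_ig(z_i)=\|g_x\|^2=p\|\xi\|^2+(1-2r)^2\|\rho\|^2. \tag{18}$$

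Also $\|g\|\le C\delta\|\xi\|$, and Eqs. (10) give $\|g_t\|\le C(\|w\|+\delta\|w_x\|+\|\xi\|)$. Taking $\zeta=g$, we find

$$(w_x,g_x)=\|g_x\|^2-\frac d{dt}(w,g)+\mathcal E .$$

Since $g_x$ is orthogonal to $P$, we have $\|w_x\|^2\ge\|P\|^2+2(w_x,g_x)-\|g_x\|^2$. Together with Eqs. (17) and (18), this yields

$$\frac d{dt}\big[H-2(w,g)\big]\le-\|P\|^2-(1-2r)^2\|\rho\|^2+\mathcal E. \tag{19}$$

The damping of the shifts $v_j$ comes from the oscillation itself. To extract it, let $G$ be continuous, with zero mean and with slope $v_j$ in cell $j$, and put $G_j=G(j\delta)$. Since $G$ also contains only wave numbers above $K$,

$$\|G\|\le\|v\|/K,\qquad \|G_t\|\le\|\dot v\|/K,\qquad \|\dot v\|\le C(\|w_x\|+\|v\|).$$

The last bound follows by subtracting the equations for $\xi_j^+$ and $\xi_j^-$. Taking $\zeta=G$ gives

$$(w_t,G)=-(P,G_x)-2\sum\rho_jG_j-2r\|v\|^2+\mathcal E. \tag{20}$$

Define

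$$Y=\cos\vartheta\,(w,G)+\frac2\omega\sin\vartheta\sum\rho_jG_j+\frac1\omega\Big(\phi\sin\vartheta+\frac R2\sin2\vartheta\Big)\|v\|^2 .$$

In $\dot Y$ the terms $2\cos\vartheta\sum\rho_jG_j$ cancel by Eq. (20). Next,

$$\tau\dot\rho_j=\bar w_j/\delta+p\rho_j,\qquad \bar w_j=\tfrac12[w(z_j^+)+w(z_j^-)].$$

Because $\omega^2\delta^2=2/\tau$, the other large terms combine into

$$\omega\sin\vartheta\Big[\delta\sum\bar w_jG_j-(w,G)\Big]=\omega\sin\vartheta\sum_j\int_{{\rm cell}\ j}(\bar w_j-w)\,G\,dx .$$

This is at most $\Omega\|w_x\|\,\|G\|$ in magnitude, and so is of type $\mathcal E$. The terms with $p\rho_j$, $G_t$, and $\dot v$ are also of this type. Since $2r\cos\vartheta=R+\phi\cos\vartheta+R\cos2\vartheta$, we are left with

$$\dot Y=-\cos\vartheta\,(P,G_x)-R\|v\|^2+\mathcal E. \tag{21}$$

Now put $\mathcal H=(1+\nu)H-2(w,g)+RY$. Equations (17), (19), and (21), with $\|G_x\|=\|v\|$, give

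$$\dot{\mathcal H}\le-\nu\|w_x\|^2-(1-2r)^2\|\rho\|^2-\tfrac12R^2\|v\|^2+\nu p\|\xi\|^2+\mathcal E .$$

Moreover, $\mathcal H=[1+\nu+O(K^{-1}+\delta)]H$. Choosing first $\nu$ small, then $K$ large, and then $\delta$ small, we get $\dot{\mathcal H}\le-\gamma\mathcal H$. All short waves thus decay at a rate independent of $N$.

*Long waves.* Now let $|k|\le K$. By Eq. (13), at some time in $[t_0,t_0+\delta]$ we have $\|w_x\|^2\le C/\delta$. At that time the harmonics with $n\ne0$ have norm at most $\delta\|w_x\|=O(\delta^{1/2})$. By Eq. (13) again, discarding them changes the solution by $o(1)$. What remains has the form

$$w=-\tau\Omega\,{\rm Im}(W_1e^{i\vartheta}),\qquad \xi_j^\pm={\rm Re}\big(W_1(j\delta)e^{i\vartheta}\big)\pm U_1(j\delta), \tag{22}$$

where $W_1$ and $U_1$ are bounded and contain only wave numbers $|k|\le K$.

Consider the approximate solutions of Sec. III generated by the data $(R,0)$ and $(R+\delta^{1/2}W_1,\delta^{1/2}U_1)$. The derivation of Eqs. (10) and (11) applies to their difference, for which $e$, $\|\xi\|$, and $\|w\|_1$ are $O(\delta^{1/2})$. Divided by $\delta^{1/2}$, this difference solves the synchronous system with remainders $O(\delta^{1/4})$. It also equals the expression (22) up to $O(\delta^{1/2})$, with $(W_1,U_1)$ evolving by Eqs. (14).

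By Eq. (13), the solution of the synchronous system therefore follows Eqs. (14) up to $o(1)$ until $t_0+T$. In Eqs. (14) each of the finitely many modes decays exponentially, except for constant ${\rm Im}\,W_1$ and constant $U_1$. These are the neutral modes, and the Lemma is proved.

*Completion of the proof.* By part (a), after some time $T_0$ the pair $(W,U)$ is within any prescribed $\beta$ of its limit in $C^2$. Theorem 1 covers $[0,T_0]$.

For $t\ge T_0$ the coefficients of Eqs. (10) differ from those of a translate of the synchronous system by $O(\beta+\delta)$, with the $z_i$ measured in units of $\delta$. By the argument that gave Eq. (11), we may replace them with the synchronous ones if we replace $e$ by $e+\beta+\delta$ in that bound.

Suppose that at $t_0\ge T_0$ the solution is at distance $d$ from a translate of the profile. By Eq. (13), at $t_0+T$ the error differs from the solution in the Lemma by at most

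$$C_T\big[\delta+(e+\beta+\delta)^{1/2}d\big].$$

We remove the neutral mode by translating the profile once more, at a cost of $O(d^2+\beta d+\delta)$. Choose $T$ large, then $\beta$ small, and then $d_*$ and $\delta$ small. The new distance satisfies

$$d_{\rm new}\le\tfrac12d+C\delta .$$

This step can be repeated indefinitely, since $d$ stays below $C(d_*\delta^{1/2}+\delta)$, which keeps $e$ small. Between the steps Sec. IV applies. This proves Theorem 2.

## VII. HIGHER-DIMENSIONAL MULTIDOMAIN PATTERNS

The argument of this section is asymptotic, at the level of Ref. [1]. Consider a hexagonal or cubic lattice of domains of any shape that respects the lattice symmetry. Suppose that it has a synchronous oscillation which is stable against perturbations with the lattice period. Suppose also that the frequency $\omega(n)$ of this oscillation depends smoothly on the domain density $n$.

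To leading order all walls move with the normal velocity $V=\bar u/\tau=S_t$, where $S=O(\delta)$ has zero time average. Let the phase be slowly modulated, so that $S=S(\omega t+\Theta(\mathbf x))$. A point of a wall with unit normal $\mathbf e$ obeys

$$\dot{\mathbf x}=S_t\mathbf e,\qquad \dot{\mathbf e}=-\nabla_{\!\rm tan}S_t ,$$

where $\nabla_{\!\rm tan}$ is the gradient along the wall. To first order, $\mathbf x=\mathbf x_0+S\mathbf e_0$ and $\mathbf e=\mathbf e_0-\nabla_{\!\rm tan}S$. Averaging the next order over a period and integrating by parts in time gives

$$\langle\dot{\mathbf x}\rangle=\langle S\,\mathbf e_0\!\cdot\!\nabla S_t\rangle\,\mathbf e_0-\langle S_t\nabla_{\!\rm tan}S\rangle=-\langle S_t\nabla S\rangle=-\frac{\langle V^2\rangle}{\omega}\nabla\Theta. \tag{23}$$

The result does not depend on $\mathbf e_0$. At this order the curvature and the local part of the inhibitor add only the terms already present in the synchronous state. A phase gradient therefore translates the domains rigidly, whatever their shape.

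For very long waves the amplitude and the shapes follow the lattice adiabatically. By symmetry, shear does not change the frequency to first order. The linearized phase and continuity equations are then

$$\Theta_t=\omega'(n)\,\tilde n,\qquad \tilde n_t=\frac{n\langle V^2\rangle}{\omega}\,\Delta\Theta ,$$

where $\tilde n$ is the density perturbation. They have the form considered in Ref. [11], but the coefficients are now determined:

$$\Theta_{tt}=s^2\Delta\Theta,\qquad s^2=\langle V^2\rangle\,\frac{d\ln\omega}{d\ln n}. \tag{24}$$

In one dimension $\langle V^2\rangle=\mu/\tau$ and $\omega\propto n^{1/2}$, which reproduces Eq. (15). If $\omega$ decreases with $n$, the synchronous state is unstable, with growth rate $|s||k|$ at small $k$.

This can happen for hexagonal patterns, whose frequency depends on the amplitude. We use the circular-cell approximation of Ref. [1]. Let the lattice constant be $\ell\delta$ and the domain radius $\ell\delta r$. Equations (50) and (51) of Ref. [1] become

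$$r_{tt}+\frac{2\pi}{\sqrt3\,\tau\delta^2\ell}\,(r^2-r_0^2)=-\frac{\Phi}{\tau}\,r_t,\qquad \Phi=\tau c\Big(\frac{2\pi r^2}{\sqrt3}\Big)-\frac{\bar\epsilon}{\ell^2r^2}-\ell\chi(r),$$

where $\chi(r)=\frac54r-6r^3+r\ln2r$ and $2\pi r_0^2/\sqrt3=\phi$.

Put $r=r_0(1+X)$. The restoring force is proportional to $X+X^2/2$, so an oscillation of small amplitude $A$ has

$$\omega\propto\ell^{-1/2}\big(1-\tfrac5{48}A^2\big).$$

On a frictionless orbit $\langle(X+X^2/2)X_t^2\rangle=0$, and $\langle X^2X_t^2\rangle\simeq\frac14A^2\langle X_t^2\rangle$. The energy balance $\langle\Phi X_t^2\rangle=0$ then gives $A^2=-8\Phi(r_0)/\Gamma$, where at $\ell=1$

$$\Gamma=r_0^2\Phi''(r_0)-r_0\Phi'(r_0)=\chi+24r_0^3-8\bar\epsilon/r_0^2 .$$

Here and below $\chi=\chi(r_0)$. The bifurcation is supercritical if $\Gamma>0$.

At $\ell=1$ we also have $\partial_\ell\Phi=2\bar\epsilon/r_0^2-\chi$, and $n\propto\ell^{-2}$. At onset, therefore,

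$$\frac{d\ln\omega}{d\ln n}=\frac14-\frac5{12}\,\frac{2\bar\epsilon/r_0^2-\chi}{\Gamma}=\frac{4\chi+36r_0^3-17\bar\epsilon/r_0^2}{6\Gamma}.$$

The onset lies at positive $\tau$ if $\chi+\bar\epsilon/r_0^2>0$. It is then supercritical, and yet the synchronous oscillation is unstable to long waves, when

$$\frac{4\chi+36r_0^3}{17}<\frac{\bar\epsilon}{r_0^2}<\frac{\chi+24r_0^3}{8}. \tag{25}$$

For $r_0=\frac14$ this range contains $0.0028\le\bar\epsilon\le0.0032$. These values are of the order of $\bar\epsilon\sim0.002$, quoted in Ref. [1] for stable stationary patterns. The denominator of Eq. (55) of Ref. [1] corresponds to $2r_0^2\Phi''-r_0\Phi'$ in place of $\Gamma$, but our example is supercritical with either expression.

The Ginzburg-Landau equation of Ref. [1] misses this instability because it holds the density fixed.

## VIII. CONCLUSION

We have shown that the displacement of the domain lattice is a leading-order variable in the theory of collective domain oscillations. In one dimension the universal equations are Eqs. (8). They approximate the interfacial dynamics with error $O(1/N)$. For initial data below an explicit energy barrier, the oscillations synchronize to the same accuracy and remain synchronized for all times. The phase sound (15) and the drift of the pattern in a phase wave distinguish this description from the earlier one, and both could be looked for in experiments.

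The theorems hold in one dimension, at fixed system length, and after the limit $\epsilon\to0$ has been taken. They give an $O(1/N)$ neighborhood of the synchronous oscillation rather than an exact limit cycle. The higher-dimensional criterion (24) is asymptotic, and the range (25) also relies on the circular-cell approximation. When $s^2>0$ in higher dimensions, stability depends on the damping of the sound, which we have not calculated.
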